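# The exact minimum independence number of triangle-free families of axis-parallel segments

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that any $n$ axis-parallel segments in the plane, no three through a point, contain at least
$$\left\lceil \frac n4+\frac{1+\sqrt{4n+1}}{8}\right\rceil$$
pairwise disjoint segments. This is best possible for every $n$. It replaces the estimate $n/4+\Theta(\sqrt n)$ of Caoduro, Cslovjecsek, Pilipczuk and Węgrzycki by an exact formula. We deduce the exact maximum piercing number and the exact maximum fractional independence number of such a family in terms of its independence number. The proof also gives the estimate $n/(2\omega)+\Theta_\omega(\sqrt n)$ for every even bound $\omega$ on the clique number.

## 1. Introduction

A *family* is a nonempty finite multiset of closed horizontal and vertical segments in the plane. A subfamily is *independent* if its members are pairwise disjoint, and $\alpha$ denotes the largest size of an independent subfamily. The *depth* of a family is the largest number of members through one point. Pairwise intersecting axis-parallel segments have a common point, so the depth is the clique number of the intersection graph. A family of depth at most 2 is called *triangle-free*.

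Let $f(n)$ be the minimum of $\alpha$ over all triangle-free families of $n$ segments.

### Previous results

The segments of each direction can be properly 2-coloured, so $f(n)\ge n/4$. Caoduro, Cslovjecsek, Pilipczuk and Węgrzycki [3] proved that $f(n)=n/4+\Theta(\sqrt n)$. The explicit bounds in the arXiv version of their paper are
$$f(n)\ge \frac n4+\frac{\sqrt n}{4\sqrt3},\qquad f(4t^2)\le t^2+3t-2 .$$
The journal version also states that the piercing number of a triangle-free family is at most $2\alpha-\Omega(\sqrt\alpha)$.

In their 2026 paper disproving Wegner's conjecture for rectangles, Ajwani, Gajjala, Raman and Ray [1] gave a better construction. Their grid composition produces triangle-free families of $4t^2-2t$ segments with $\alpha\le t^2$, and hence with integrality gap at least $2-1/t$. Thus $f(n)\le n/4+\sqrt n/4+O(1)$ for these values of $n$. We know of no improvement of the lower bound of [3].

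### New results

We determine $f(n)$ for all $n$.

**Theorem 1.** For every $k\ge1$, the maximum size of a triangle-free family with independence number $k$ is
$$M(k)=4k-\lceil 2\sqrt k\,\rceil .$$
Consequently, for every $n\ge 1$,
$$f(n)=\left\lceil \frac n4+\frac{1+\sqrt{4n+1}}{8}\right\rceil .$$

The main contribution is the lower bound on $f$. The matching examples are a simple non-square variant of the grid construction of [1]. The lower bound follows from a product inequality that holds for any depth.

**Theorem 2.** Let $\omega\ge2$ be an integer. Consider a family of depth at most $\omega$ with $n_H\ge1$ horizontal segments, $n_V\ge1$ vertical segments and independence number $\alpha$. Then $\omega\alpha-n_H$ and $\omega\alpha-n_V$ are positive, and
$$(\omega\alpha-n_H)(\omega\alpha-n_V)\ \ge\ \alpha .$$

Let $\tau$ be the least number of points piercing all members of a family. This is also the clique covering number of the intersection graph. For a triangle-free family, let $\alpha^*$ be the maximum of $\sum_s z_s$ subject to $0\le z_s\le1$ for all members $s$, and $z_s+z_{s'}\le1$ for all pairs of distinct intersecting members.

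**Corollary 3.** Over all triangle-free families with independence number $k$,
$$\max\tau=2k-\left\lfloor \sqrt k+\tfrac12\right\rfloor,\qquad \max\alpha^*=2k-\tfrac12\lceil2\sqrt k\,\rceil .$$

In particular, $\alpha^*/\alpha\le 2-1/\sqrt\alpha$ for every triangle-free family, so the examples of [1] have the largest possible integrality gap for their independence number.

**Corollary 4.** Let $f_\omega(n)$ be the minimum of $\alpha$ over all families of $n$ segments of depth at most $\omega$. For every even $\omega\ge 2$,
$$\frac n{2\omega}+\sqrt{\frac{n}{2\omega^3}}\ \le\ f_\omega(n)\ \le\ \frac n{2\omega}+\sqrt{\frac n{8\omega}}+O(1).$$

This extends the main theorem of [3] from $\omega=2$ to all even $\omega$. For $\omega\ge4$ we do not determine the coefficient of $\sqrt n$. For odd $\omega$ the leading term is different, because the chromatic number is then at most $2\omega-1$ by a theorem of Kostochka and Nešetřil [5]; see also [4].

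### Method

As in [3], we work with points where collinear segments meet. There, the Erdős–Szekeres theorem is applied to these points to find one long monotone cut. We instead solve an independent set problem in each of the four quadrants around each point, and combine the four optima into a label in $\mathbb Z^2$. We show that the labels are distinct and lie in one parity class of a small rectangle. The labelling is in the spirit of Seidenberg's proof [7] of the Erdős–Szekeres theorem.

Sections 2 and 3 prove Theorem 2 and use no outside results. Section 4 gives the construction and proves Theorem 1 and Corollary 4. Section 5 proves Corollary 3.

## 2. Groups, markers and arms

Throughout Sections 2 and 3, fix a family as in Theorem 2. We write $x(p)$ and $y(p)$ for the coordinates of a point $p$.

Partition the horizontal segments into *groups* by the usual greedy procedure. On each horizontal line, select a remaining segment whose right endpoint is leftmost. The remaining horizontal segments containing that endpoint form a group. Remove them and repeat. The selected segments are pairwise disjoint. They form an independent set $J_H$ with exactly one member in each horizontal group.

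Partition the vertical segments in the same way, obtaining an independent set $J_V$. For every group, fix a point common to its members, called its *marker*.

A group is *full* if it has exactly $\omega$ members. Let $h$ and $v$ be the numbers of full horizontal and full vertical groups. Each full group has two *arms*, which may be the same segment.

- In a full horizontal group, the *west arm* is a fixed member whose right endpoint is leftmost. The *east arm* is a fixed member whose left endpoint is rightmost.
- In a full vertical group, the *south arm* is a fixed member whose upper endpoint is lowest. The *north arm* is a fixed member whose lower endpoint is highest.

Let a full group have marker $q$. Its west, east, south or north arm *points toward* a point $r$ if, respectively,
$$x(r)<x(q),\qquad x(r)>x(q),\qquad y(r)<y(q),\qquad y(r)>y(q).$$

**Lemma 5.** If an arm meets a segment of another group, then it points toward the marker of that group.

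*Proof.* By symmetry, consider the west arm of a full group $K$ with marker $q$. Suppose it meets a segment $s$ of another group, with marker $r$.

Write the intersection of all members of $K$ as $W=[c,e]\times\{y(q)\}$. Every point of $W$ lies in $\omega$ members of $K$, so $s$ misses $W$. The right endpoint of the west arm has abscissa $e$. Hence $s$ meets this arm at an abscissa smaller than $c$.

If $s$ is vertical, this gives $x(r)<c$. If $s$ is horizontal, it lies on the line of $W$ and misses $W$. It therefore lies entirely to the left of $W$, and again $x(r)<c$. Finally, $c\le x(q)$. ∎

Put $\varepsilon_V=1$ if $|J_V|=\alpha$, and $\varepsilon_V=0$ otherwise. Define $\varepsilon_H$ in the same way from $J_H$, and set
$$A=\alpha-v-\varepsilon_V,\qquad B=\alpha-h-\varepsilon_H. \tag{1}$$

A group that is not full has at most $\omega-1$ members, so $n_V\le(\omega-1)|J_V|+v$. Therefore
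$$\omega\alpha-n_V\ \ge\ (\alpha-v)+(\omega-1)(\alpha-|J_V|)\ \ge\ \alpha-v+1-\varepsilon_V .$$
The same holds for horizontal segments, so
$$\omega\alpha-n_V\ge A+1,\qquad \omega\alpha-n_H\ge B+1. \tag{2}$$

**Lemma 6.** An independent set consisting of vertical arms and west arms has at most $v+A$ members. The same holds for vertical arms and east arms. Symmetrically, an independent set consisting of horizontal arms and south arms, or of horizontal arms and north arms, has at most $h+B$ members.

*Proof.* By symmetry it suffices to prove the first statement. Since $v+A=\alpha-\varepsilon_V$, there is nothing to prove if $\varepsilon_V=0$. So assume $|J_V|=\alpha$. Call a vertical line *deficient* if it carries a vertical group that is not full.

We claim that every horizontal segment meets a vertical segment lying on a deficient line. Suppose that a horizontal segment $s$, at height $y_0$, does not. Choose one segment from each vertical group as follows.

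- If the group lies on a deficient line, choose its member of $J_V$.
- Otherwise the group is full. Choose its north arm if its marker has height at least $y_0$, and its south arm if not.

No arm chosen in the second case points toward the marker of the group of $s$. By Lemma 5, these arms miss $s$. No two of them each point toward the other's marker, so they are pairwise disjoint. They also miss the segments chosen in the first case, which lie on other vertical lines. Thus $s$ and the chosen segments form an independent set of size $|J_V|+1=\alpha+1$. This contradiction proves the claim.

Since $n_H\ge1$, a deficient line exists. Let $\ell$ be the rightmost one. Consider any full horizontal group. By the claim, its east arm meets a vertical segment on a deficient line. By Lemma 5, its marker lies strictly to the left of $\ell$. By Lemma 5 again, its west arm meets no vertical segment on $\ell$.

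Now let $I$ be an independent set of vertical arms and west arms. Replace the vertical members of $I$ on $\ell$ by all members of $J_V$ on $\ell$. By the previous paragraph, the new set is independent. It is strictly larger than $I$: the set $J_V$ uses every vertical group on $\ell$, whereas $I$ uses only full groups, each at most once. Hence $|I|\le\alpha-1=v+A$. ∎

By Lemma 5, the $v$ north arms are pairwise disjoint, and so are the $h$ east arms. Lemma 6 therefore gives $A,B\ge0$.

## 3. Counting the full groups

**Proposition 7.** $\;h+v\le 2AB+A+B+1$.

*Proof.* In this proof, "marker" means the marker of a full group. A marker is called horizontal or vertical according to its group, and we speak of the arms of a marker. Lemma 5 gives the following property.

> $(*)$ If arms of two different markers intersect, then each of the two arms points toward the other marker.

Property $(*)$ asserts finitely many strict inequalities between coordinates of markers. We may therefore move the markers slightly, leaving the segments fixed, so that $(*)$ still holds and no two markers share an abscissa or an ordinate. A marker need no longer lie on its arms. From now on we use only $(*)$ and Lemma 6, whose statement does not involve markers.

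**Step 1: the labels.** Fix a marker $p$. Every other marker lies in one of the four open quadrants $SW,NW,SE,NE$ with apex $p$. Exactly one of its two arms does not point toward $p$, and we call that arm *outward*. For example, in the quadrant $SW$ the outward arms are the west and south arms. Three facts follow from $(*)$.

(a) *Every outward arm misses both arms of $p$.* This is immediate from the definition.

(b) *Parallel outward arms are disjoint.* If two horizontal outward arms met, the left marker would be using its east arm and the right marker its west arm. The left marker would then be east of $p$ and the right marker west of $p$, which is absurd. The vertical case is the same.

(c) *Outward arms of markers in different quadrants are disjoint.* By (b), we need only consider a horizontal marker $r$ and a vertical marker $s$ whose outward arms meet. The outward arm of $r$ points toward $s$, so $r$ and $s$ are on the same side of the vertical line through $p$. The outward arm of $s$ points toward $r$, so they are also on the same side of the horizontal line through $p$.

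For a quadrant $Q$ at $p$, let $h_Q(p)$ and $v_Q(p)$ be the numbers of horizontal and vertical markers in $Q$. Let $m_Q(p)$ be the largest number of markers in $Q$ whose outward arms are pairwise disjoint. By (b),
$$m_Q\ge v_Q\quad\text{and}\quad m_Q\ge h_Q. \tag{3}$$
The *label* of $p$ is the integer pair $(X(p),Y(p))$, where
$$
\begin{aligned}
X&=\big[(m_{SW}-v_{SW})+(m_{NW}-v_{NW})\big]-\big[(m_{SE}-v_{SE})+(m_{NE}-v_{NE})\big],\\
Y&=\big[(m_{SW}-h_{SW})+(m_{SE}-h_{SE})\big]-\big[(m_{NW}-h_{NW})+(m_{NE}-h_{NE})\big].
\end{aligned}
$$

**Step 2: $|X|\le A$ and $|Y|\le B$.** Take the following arms:

- a largest independent set of outward arms in each of $SW$ and $NW$;
- the outward arms of all vertical markers in $SE$ and $NE$;
- one arm of $p$, if $p$ is vertical.

By (a)–(c) they form an independent set. It consists of vertical arms and west arms, and its size is
$$v+(m_{SW}-v_{SW})+(m_{NW}-v_{NW}).$$
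By Lemma 6 and (3), the first bracket in the definition of $X$ lies in $[0,A]$. Exchanging east and west shows the same for the second bracket. Thus $|X|\le A$, and symmetrically $|Y|\le B$.

**Step 3: all labels have the same parity of $X+Y$.** Let $v_W,v_E$ count the vertical markers strictly west and strictly east of $p$. Let $h_S,h_N$ count the horizontal markers strictly south and strictly north of $p$. Then
$$X+Y=2(m_{SW}-m_{NE})-D,\qquad\text{where } D=(v_W-v_E)+(h_S-h_N). \tag{4}$$
Every marker other than $p$ contributes $\pm1$ to $D(p)$. So $X+Y\equiv h+v-1\pmod 2$ for every marker.

**Step 4: different markers have different labels.** Let $p,q$ be markers with $x(p)<x(q)$. Suppose first that $y(p)<y(q)$.

Split the vertical markers with abscissa strictly between $x(p)$ and $x(q)$ into the set $V_1$ of those south of $q$ and the set $V_2$ of those north of $q$. Split the horizontal markers with ordinate strictly between $y(p)$ and $y(q)$ into the set $H_1$ of those west of $p$ and the set $H_2$ of those east of $p$. We claim that
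$$m_{SW}(q)\ge m_{SW}(p)+1+|V_1|+|H_1|, \tag{5}$$
$$m_{NE}(p)\ge m_{NE}(q)+1+|V_2|+|H_2|. \tag{6}$$

For (5), let $I$ be a set of markers attaining $m_{SW}(p)$. The sets $I,\{p\},V_1,H_1$ are disjoint and lie south-west of $q$. Give each of their markers its west or south arm. Suppose two of these arms meet. By (b), they are the west arm of a horizontal marker $r$ and the south arm of a vertical marker $s$. By $(*)$,
$$x(s)<x(r),\qquad y(r)<y(s).$$
Since $r\in I\cup\{p\}\cup H_1$, we have $x(s)<x(r)\le x(p)$, which forces $s\in I$. Then $y(r)<y(s)<y(p)$, which forces $r\in I$. This contradicts the choice of $I$ and proves (5).

For (6), let $I'$ attain $m_{NE}(q)$. The sets $I',\{q\},V_2,H_2$ are disjoint and lie north-east of $p$. Give each of their markers its east or north arm. If the east arm of $r$ meets the north arm of $s$, then
$$x(r)<x(s),\qquad y(s)<y(r).$$
Since $s\in I'\cup\{q\}\cup V_2$, we have $y(r)>y(s)\ge y(q)$, which forces $r\in I'$. Then $x(s)>x(r)>x(q)$, which forces $s\in I'$. This contradiction proves (6).

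Put $u=|V_1|+|V_2|+|H_1|+|H_2|$. Adding (5) and (6) shows that $m_{SW}-m_{NE}$ increases by at least $u+2$ from $p$ to $q$.

Now compare $D(p)$ with $D(q)$. The contribution of each of these $u$ markers changes from $-1$ to $1$. The contribution of $p$ changes from $0$ to $1$, and that of $q$ from $-1$ to $0$. All other contributions are unchanged. Hence $D(q)-D(p)=2u+2$, and (4) gives
$$(X+Y)(q)-(X+Y)(p)\ \ge\ 2(u+2)-(2u+2)=2 .$$
So the labels differ.

If instead $y(p)>y(q)$, reflect the configuration in a horizontal line, exchanging north and south. This preserves $(*)$ and replaces each label $(X,Y)$ by $(X,-Y)$. The previous case shows that the labels differ here too.

**Step 5: counting.** The $h+v$ labels are distinct integer points of $[-A,A]\times[-B,B]$, all with the same parity of $X+Y$. Therefore
$$h+v\le\frac{(2A+1)(2B+1)+1}{2}=2AB+A+B+1. \qquad ∎$$

**Proof of Theorem 2.** By (1) and Proposition 7,
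$$2\alpha=(h+v)+A+B+\varepsilon_H+\varepsilon_V\le 2AB+2A+2B+3=2(A+1)(B+1)+1 .$$
Since $\alpha$ is an integer, $\alpha\le(A+1)(B+1)$. The theorem now follows from (2) and $A,B\ge0$. ∎

We record a consequence. For $\omega\ge2$, every family of $n$ segments of depth at most $\omega$ satisfies
$$n\le 2\omega\alpha-2\sqrt\alpha. \tag{7}$$
If both directions occur, this follows from Theorem 2 and the AM–GM inequality. If only one direction occurs, there are at most $\alpha$ greedy groups, so $n\le\omega\alpha\le2\omega\alpha-2\sqrt\alpha$.

## 4. Sharpness

The next construction applies the grid composition idea of Ajwani, Gajjala, Raman and Ray [1] to a subset of a rectangular grid.

**Proposition 8.** Let $a,b,k$ be positive integers with $\max(a,b)\le k\le ab$. There is a triangle-free family with $2k-b$ horizontal segments, $2k-a$ vertical segments and independence number $k$.

*Proof.* Choose a set $P\subseteq\{1,\dots,a\}\times\{1,\dots,b\}$ of $k$ points that meets every row and every column. For example, start with the points $(\min(t,a),\min(t,b))$ for $1\le t\le\max(a,b)$, and add further points arbitrarily.

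Suppose the points of $P$ in row $j$ have abscissas $i_1<\dots<i_m$. Take $m$ distinct horizontal lines with heights in $(j-\frac14,j+\frac14)$.

- For $1\le t<m$, place on the $t$-th line a *left piece* with $x$-range $[0,i_t+\frac12]$ and a *right piece* with $x$-range $[i_t+\frac12,a+1]$.
- On the last line, place one segment with $x$-range $[0,a+1]$.

Do this for every row. Do the same for every column, exchanging the roles of the coordinates and of $a$ and $b$. A row or column with $m$ points receives $2m-1$ segments. This gives $2k-b$ horizontal and $2k-a$ vertical segments.

Each supporting line carries at most two segments. Two horizontal segments can meet only at an abscissa in $\mathbb Z+\frac12$, where there is no vertical segment. The symmetric statement holds for vertical segments. So the family is triangle-free. Taking one segment from each horizontal line shows that $\alpha\ge k$.

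Say that a segment of row $j$ *covers* $(i,j)\in P$ if its $x$-range contains $i$. Its $x$-range then contains $[i-\frac12,i+\frac12]$. Define covering for the segments of column $i$ in the same way. A horizontal and a vertical segment that cover the same point of $P$ intersect.

Let $I$ be independent. We claim that the number of members of $I$ in a row is at most the number of points they cover. If they cover all $m$ points of the row, this holds because $I$ has at most one member on each of the $m$ lines. Otherwise, suppose the point with abscissa $i_u$ is not covered. Then $I$ does not use the last line, its left pieces have $t<u$, and its right pieces have $t\ge u$. Assign the point with abscissa $i_t$ to the $t$-th left piece, and the point with abscissa $i_{t+1}$ to the $t$-th right piece. These are distinct covered points, which proves the claim.

The same claim holds for columns. No point of $P$ is covered by both a horizontal and a vertical member of $I$. Hence $|I|\le|P|=k$. ∎

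**Proof of Theorem 1.** Inequality (7) with $\omega=2$ shows that a triangle-free family with independence number $k$ has at most $M(k)$ members.

Conversely, put $d=\lceil2\sqrt k\,\rceil$, $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Then
$$1\le a\le b=\lceil\sqrt k\,\rceil\le k,\qquad ab=\lfloor d^2/4\rfloor\ge k .$$
Proposition 8 gives a triangle-free family of $4k-d=M(k)$ segments with independence number $k$.

Deleting segments does not increase $\alpha$. So $f(n)$ is the least positive integer $k$ with $n\le M(k)$, that is, with $n\le4k-2\sqrt k$. This inequality is equivalent to $\sqrt k\ge(1+\sqrt{4n+1})/4$, and hence to
$$k\ge\frac n4+\frac{1+\sqrt{4n+1}}8 . \qquad ∎$$

**Proof of Corollary 4.** By (7), $\alpha\ge n/(2\omega)+\sqrt\alpha/\omega$. Substituting $\alpha\ge n/(2\omega)$ on the right gives the lower bound.

For the upper bound, take an extremal triangle-free family of $\lceil2n/\omega\rceil$ segments and replace each segment by $\omega/2$ copies. The new family has depth at most $\omega$, at least $n$ members, and the same independence number. By Theorem 1,
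$$f_\omega(n)\le f(\lceil 2n/\omega\rceil)=\frac n{2\omega}+\sqrt{\frac n{8\omega}}+O(1). \qquad ∎$$

## 5. Piercing number and fractional independence number

We use two classical results about an arbitrary graph $G$ on $n$ vertices.

- **Tutte–Berge formula** [2]. The maximum size of a matching is $\mu=\frac12\min_{Z\subseteq V(G)}\big(n+|Z|-\operatorname{odd}(G-Z)\big)$, where $\operatorname{odd}$ counts components of odd order.
- **Half-integrality** [6]. The linear program that maximises $\sum_s z_s$ subject to $0\le z_s\le 1$, and $z_s+z_{s'}\le1$ for all edges $ss'$, has an optimal solution with all values in $\{0,\frac12,1\}$.

**Proof of Corollary 3.** For integers $k\ge0$, put $\rho(k)=\lfloor\sqrt k+\frac12\rfloor$ and $T(k)=2k-\rho(k)$. Since $4k$ is not an odd square,
$$2\rho(k)-1<2\sqrt k<2\rho(k)+1.$$
Hence $\lceil2\sqrt k\,\rceil\in\{2\rho(k),2\rho(k)+1\}$, and so $T(k)=\lceil M(k)/2\rceil$.

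Also, $\rho(k)$ is the least integer $r\ge0$ with $k\le r(r+1)$. If $k\le r(r+1)$ and $l\le s(s+1)$ with $r,s\ge 0$, then $k+l\le(r+s)(r+s+1)$. Thus $\rho$ is subadditive, which gives
$$T(k)+T(l)\le T(k+l).$$
As $T\ge0$, it follows that $T$ is nondecreasing.

Now take a triangle-free family of $n$ segments with independence number $k$, and let $G$ be its intersection graph. Every clique has at most two vertices, so $\tau=n-\mu$. Let $Z$ attain the minimum in the Tutte–Berge formula, and let $C_1,\dots,C_m$ be the components of $G-Z$. Then $\sum_i\alpha(C_i)\le k$. Applying Theorem 1 to each component gives
$$\tau=\frac{n-|Z|+\operatorname{odd}(G-Z)}2=\sum_i\left\lceil\frac{|C_i|}2\right\rceil\le\sum_iT(\alpha(C_i))\le T(k).$$

For $\alpha^*$, take a half-integral optimal solution $z$, and form a new family with $2z_s$ copies of each segment $s$. It has $2\alpha^*$ members, depth at most 2 and independence number at most $k$. Since $M$ is increasing, Theorem 1 gives $2\alpha^*\le M(k)$.

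Finally, consider an extremal family of $M(k)$ segments from Theorem 1. Each point pierces at most two of them, so $\tau\ge\lceil M(k)/2\rceil=T(k)$. The constant solution $z_s=\frac12$ gives $\alpha^*\ge M(k)/2$. So both bounds are attained. ∎
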